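\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\nP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Gravity-capillary water waves with submerged vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{water waves, vortex sheets, weak solutions, point vortices, mean field limit}
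\subjclass[2020]{35Q31, 76B03, 76B45, 76B47}

\begin{abstract}
We study two-dimensional deep water waves with surface tension whose vorticity is a measure with compact support below the free surface. Up to a function in $L^p$, $p>2$, the measure is assumed to have one sign near each point. We construct solutions on a time interval which does not depend on how concentrated the measure is. For vortex sheet data, this extends Delort's existence theorem to the free boundary Euler equations: the surface keeps its Sobolev regularity, and the energy inequality holds. For $N$ point vortices, it gives a lifespan independent of $N$, and subsequential convergence to a weak solution in the mean field limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem for two-dimensional gravity-capillary water waves whose vorticity is merely a measure. The basic example is a vortex sheet lying below the free surface.

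At time $t$ the fluid fills a domain $\Omega_t\subset\R^2$ of infinite depth, bounded above by an asymptotically flat curve $\Gamma_t$. Its velocity $v$ and pressure $\mathfrak p$ solve
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&v_t+v\cdot\nabla v=-\nabla\mathfrak p-ge_2,\qquad \nabla\cdot v=0&&\text{in }\Omega_t,\\
&\mathfrak p=-\sigma\kappa&&\text{on }\Gamma_t,\\
&\partial_t+v\cdot\nabla\text{ is tangent to }\textstyle\bigcup_t\{t\}\times\Gamma_t.
\end{aligned}\right.
\end{equation}
Here $g\ge0$, $\sigma>0$, and $\kappa$ is the curvature of $\Gamma_t$, negative at a crest. A \emph{vortex sheet datum} is a locally square integrable velocity field whose vorticity $\omega=\curl v$ is a finite measure. Because of the Kelvin--Helmholtz instability, one cannot expect a sheet to remain a regular curve, and the natural solutions are weak ones. We call $(\Omega_t,v)$, with $v\in L^\infty_tL^2_{loc}(\overline\Omega_t)$, a \emph{weak solution} of \eqref{Euler} on $[0,T]$ if $\partial_t1_{\Omega}+\nabla\cdot(1_\Omega v)=0$ in distributions and
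\begin{equation}\label{Weak}
\int_0^T\!\!\int_{\Omega_t}\big(v\cdot\varphi_t+v\otimes v:\nabla\varphi-g\varphi_2\big)
+\sigma\int_0^T\!\!\int_{\Gamma_t}\kappa\,\varphi\cdot n\,ds\,dt+\int_{\Omega_0}v_0\cdot\varphi(0)=0
\end{equation}
for all divergence free $\varphi\in C_c^\infty([0,T)\times\R^2;\R^2)$. Here $n$ is the outer normal.

We first recall what is known without a free surface. Delort \cite{Delort} proved that weak solutions exist when the singular part of the vorticity has one sign; see also Majda \cite{Majda} and Schochet \cite{Sch95}. Liu--Xin \cite{LiuXin} and Schochet \cite{Sch96} obtained such solutions as limits of vortex blobs and of point vortices, and Sueur \cite{Sueur} allowed a moving rigid body. In the plane, the sign condition was recently removed by Li \cite{Li} and by Demmel--Wiedemann \cite{DW}. The solutions in \cite{DW} come from convex integration and need not preserve the sign of the vorticity.

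For the free boundary problem with general vorticity, the local theory requires a Lipschitz velocity. We refer to Coutand--Shkoller \cite{CS} and Shatah--Zeng \cite{SZ} for $\sigma>0$, and to Ifrim--Pineau--Tataru--Taylor \cite{IPTT} for the sharp Sobolev result when $\sigma=0$. Singular vorticity has been treated in the case of finitely many point vortices. Su \cite{Su} proved local well-posedness for gravity waves, Wan \cite{Wan} did so for gravity-capillary waves, and Su--Su--Wang \cite{SSW} obtained global solutions for a vortex pair that moves away from the surface. The local existence times in \cite{Su,Wan} depend on the number of vortices and on their mutual distances, so these results do not reach vortex sheets. The roll-up of a sheet under a free surface has long been studied numerically, for instance by Yu--Tryggvason \cite{YT}, but we know of no existence theorem for non-analytic sheets.

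A free surface adds two difficulties to Delort's problem. The velocity is unbounded, so the vorticity could reach the surface at once. Moreover, the surface equations are quasilinear, and they must be solved with no information on the interior flow beyond the weak vorticity equation. We deal with both difficulties when the positive and negative singular parts of the vorticity have disjoint supports.

\subsection{Water waves in holomorphic coordinates}
We identify $\R^2$ with $\C$, so that $x^\perp=ix$, and use holomorphic coordinates as in Hunter--Ifrim--Tataru \cite{HIT} and Ifrim--Tataru \cite{IT}. Let $\HH=\{\zeta=\alpha+i\beta:\beta<0\}$, let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, and let $\nP=\frac12(1-iH)$. We identify $\nP f$ with its holomorphic extension to $\HH$. Throughout the paper we fix an integer $k\ge2$ and an exponent $2<p<\infty$, and we write
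\[
\cH^l=H^{l+\frac12}(\R)\times H^l(\R).
\]
A \emph{state} is a triple $(Z,u,\omega)$ of the following kind.
\begin{itemize}
\item $Z$ is a bi-Lipschitz map from $\overline\HH$ onto its image, holomorphic in $\HH$, and $Z_\zeta=\exp(2i\nP\theta)$ for a real function $\theta\in H^{k+1/2}$. We set $\Omega=Z(\HH)$ and $\Gamma=Z(\R)$.
\item $u\in H^k$ is real valued.
\item $\omega=\omega^+-\omega^-+\varpi$, where $\omega^\pm\ge0$ are finite measures with disjoint supports and $\varpi\in L^p$. The union $S$ of the three supports is a compact subset of $\Omega$. The decomposition is part of the state, and we put $m=\omega^++\omega^-$.
\end{itemize}
On the real line $Z_\alpha=e^{\rho+i\theta}$ with $\rho=H\theta$. Thus $\theta$ is the tangent angle of $\Gamma$, which need not be a graph. The arclength derivative is $\partial_s=e^{-\rho}\partial_\alpha$, and $\kappa=\theta_s$. With $\mu=(Z^{-1})_\#\omega$, the velocity of the state is defined by
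\begin{equation}\label{Fdef}
\bar v\circ Z=\frac{F}{Z_\zeta},\qquad
F(\zeta)=2\nP u+\frac1{2\pi i}\int\Big(\frac1{\zeta-\zeta'}+\frac1{\zeta-\bar\zeta'}\Big)d\mu(\zeta').
\end{equation}
It satisfies $\nabla\cdot v=0$ and $\curl v=\omega$ in $\Omega$. Hence
\[
v=K*\omega+h,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\]
where $\bar h$ is holomorphic in $\Omega$. On $\Gamma$ we have $v=(U+iV)e^{i\theta}$, with tangential and normal components
\begin{equation}\label{UV}
U=e^{-\rho}u,\qquad V=e^{-\rho}(Hu+\gamma),\qquad
\gamma(\alpha)=\frac1\pi\int\Re\frac1{\alpha-Z^{-1}(z)}\,d\omega(z).
\end{equation}
Set $\Lambda=2i\nP(e^{-\rho}V)$ and $b=e^{-\rho}U-H(e^{-\rho}V)$. The water wave system is
\begin{equation}\label{WW}
\left\{
\begin{aligned}
&Z_t=\Lambda Z_\zeta,\\
&u_t+(bu)_\alpha=\partial_\alpha\Big(\frac{U^2+V^2}{2}+\sigma\kappa\Big)-ge^\rho\sin\theta,\\
&\frac d{dt}\int\psi\,d\omega=\iint K_\psi\,d\omega\,d\omega+\int h\cdot\nabla\psi\,d\omega
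\qquad\text{for all }\psi\in C_c^\infty(\R^2),
\end{aligned}\right.
\end{equation}
where
\[
K_\psi(x,y)=\tfrac12\big(\nabla\psi(x)-\nabla\psi(y)\big)\cdot K(x-y)\quad(x\ne y),\qquad K_\psi(x,x)=0.
\]
The first equation is the kinematic condition, the second is the tangential component of the Euler equation on $\Gamma_t$, and the third is the symmetrized vorticity equation of \cite{Delort,Sch95}. The passage from \eqref{WW} to \eqref{Weak} is proved in Section \ref{s:Velocity}.

\subsection{Main results}
The \emph{control parameter} of a state is
\begin{align*}
\cA=\max\Big\{&1,\ \|(\theta,u)\|_{\cH^k},\ \Lip(Z^{-1}),\ m(\R^2)+\|\varpi\|_{L^1}+\|\varpi\|_{L^p},\\
&\sup_{z\in S}|z-Z(-i)|,\ \frac1{\dist(S,\Gamma)},\ \frac1{\dist(\supp\omega^+,\supp\omega^-)}\Big\}.
\end{align*}
It carries no information on the concentration of $\omega^\pm$. We measure that separately, by
\[
I(m)=\iint_{x\neq y}\log^+\frac1{|x-y|}\,dm\,dm,\qquad Q(m)=\iint_{x=y}dm\,dm.
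\]
Since the diagonal is excluded, $I$ is finite both for vortex sheets and for finitely many point vortices. The quantity $Q$ vanishes exactly when there are no atoms.

We say that a sequence of states \emph{converges} if $\cA$ is bounded, $Z(-i)$ converges, $(\theta,u)$ converges weakly in $\cH^k$, and $\omega^+,\omega^-,\varpi$ converge weakly as measures. A \emph{solution} of \eqref{WW} is a family of states which is continuous in time in this sense and satisfies \eqref{WW} in time-integrated form.

Our first result is the existence theorem.

\begin{theorem}\label{t:Exist}
For every $M\geq1$ there are $T,C>0$, depending only on $M,k,p,\sigma,g$, with the following property. Every state $(Z_0,u_0,\omega_0)$ with $\cA\le M$ and $I(m_0)<\infty$ is the initial value of a solution of \eqref{WW} on $[0,T]$ such that, for all $t\in[0,T]$:
\begin{enumerate}
\item $\cA(t)\le C$ and $\|\varpi(t)\|_{L^p}\le\|\varpi_0\|_{L^p}$;
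\item $\omega^\pm(t)$ has the same mass as $\omega_0^\pm$, and is supported within distance $C\sqrt t$ of $\supp\omega_0^\pm$;
\item $I(m(t))\le I(m_0)+C$ and $Q(m(t))\le Q(m_0)$.
\end{enumerate}
The solution can be continued to an interval $[0,T^*)$ such that either $T^*=\infty$ or $\limsup_{t\nearrow T^*}\cA(t)=\infty$.
\end{theorem}

For vortex sheet data we obtain the free boundary version of Delort's theorem. The total energy is
\[
\mathcal E=\frac12\int_\Omega|v|^2+\sigma\int_\R\big(|Z_\alpha|-\Re Z_\alpha\big)d\alpha+\frac g2\int_\R(\Im Z)^2\,\Re Z_\alpha\,d\alpha .
\]

\begin{theorem}\label{t:Sheet}
Let $(Z_0,u_0,\omega_0)$ be a state with $\omega_0\in H^{-1}(\R^2)$. Then $I(m_0)<\infty$, and the solution in Theorem \ref{t:Exist} is a weak solution of the Euler equations \eqref{Euler} on $[0,T]$. If moreover $v_0\in L^2(\Omega_0)$ and $\Im Z_0\in L^2(\R)$, the solution can be chosen so that $\mathcal E(t)\le\mathcal E(0)$ for all $t\in[0,T]$.
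\end{theorem}

For example, $\omega_0$ may consist of finitely many disjoint compact Lipschitz arcs, each carrying an $L^2$ density of one sign, together with an $L^p$ function of arbitrary sign. There is no smallness assumption and no Taylor sign condition.

Our last result concerns point vortices.

\begin{theorem}\label{t:Mean}
Fix $Z_0$ and $u_0$. Let $\omega_0^N=\sum_{j=1}^N\lambda_j^N\delta_{z_j^N}$, with distinct points and nonzero strengths, be split into its positive and negative parts. Assume that $\cA\le M$ for all $N$.
\begin{enumerate}
\item For each $N$, the solution in Theorem \ref{t:Exist} can be chosen to consist of $N$ point vortices, which do not collide on $[0,T]$ and satisfy
\begin{equation}\label{Kirchhoff}
\frac{dz_j}{dt}=h(t,z_j)+\sum_{l\ne j}\lambda_lK(z_j-z_l).
\end{equation}
\item Suppose also that $\omega_0^N\rightharpoonup\omega_0$, that $\max_j|\lambda_j^N|\to0$, and that $I(|\omega_0^N|)$ is bounded. Then a subsequence of these solutions converges, for every $t\in[0,T]$, to a weak solution of \eqref{Euler} with data $(Z_0,u_0,\omega_0)$.
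\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Every datum in Theorem \ref{t:Sheet} with $\varpi_0=0$ has approximations as in Theorem \ref{t:Mean}. Indeed, sample the vortices independently from the normalizations of $\omega_0^\pm$. The expectation of $I$ is at most $I(m_0)$, so Markov's inequality and the law of large numbers provide a suitable sequence.
\item Two vortices of strengths $\pm\lambda$ at distance $d$ travel with speed $\lambda/(2\pi d)$. So without a separation of the signs, the mass does not control the spreading of the support.
\item The vorticity equation bounds $\gamma_t$, but gives no bound on $\gamma_{tt}$. Thanks to surface tension, our energy estimate needs only the former. We do not treat $\sigma=0$ or vorticity that touches the surface, and we make no claim of uniqueness. For a fixed number of point vortices, the result of \cite{Wan} includes uniqueness and allows any real $k>\frac32$.
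\end{enumerate}
\end{remark}

The proof has two main parts. The first is a local bound on the speed of propagation of nonnegative vorticity in terms of its mass, in the presence of a bounded drift. Iterative estimates on the tail of the vorticity go back to Marchioro \cite{Mar}; see also Iftimie--Sideris--Gamblin \cite{ISG}. These works use an $L^\infty$ bound. In the whole plane, Cao--Fan--Wang \cite{CFW} recently bounded the support of nonnegative $L^1$ vorticity by means of high moments. We use a De Giorgi iteration on shrinking discs.

The second part is an energy estimate for the surface. As in the point vortex problem \cite{Su,Wan}, the vorticity acts on the surface as a lower order source. As in \cite{IT,Wan}, the subprincipal terms are removed by a cubic correction of the energy, a method due to Hunter--Ifrim--Tataru--Wong \cite{HITW}. Our unknowns, the curvature and the stretching rate, are close to those of Ambrose--Masmoudi \cite{AM}.

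\subsection{The organization of the paper}
Section \ref{s:Prelim} contains commutator estimates, the geometric form of the surface equations, and bounds for the coupling terms $h$ and $\gamma$. In Section \ref{s:Vort} we study the vorticity for given $h$, and in Section \ref{s:Energy} the surface for given $\gamma$. The two are combined in Section \ref{s:Exist} to prove Theorem \ref{t:Exist}. Theorems \ref{t:Sheet} and \ref{t:Mean} are proved in Section \ref{s:Sheet}.

\section{Preliminaries}\label{s:Prelim}

\subsection{Product and commutator estimates}
We use freely the Moser estimates and the product law
\begin{equation}\label{Product}
\|af\|_{H^l}\lesssim\|a\|_{H^{l_1}}\|f\|_{H^{l_2}},\qquad l\le l_1,l_2,\quad l_1+l_2\ge0,\quad l<l_1+l_2-\tfrac12 .
\end{equation}
A \emph{Hardy function} is an $f\in L^2(\R)$ with $\nP f=f$. It is determined by its imaginary part, and its product with a bounded holomorphic function is again a Hardy function. Its extension satisfies $|f(\zeta)|\lesssim|\beta|^{-1/2}\|f\|_{L^2}$ and $|f(\zeta)|\le\|f\|_{L^\infty(\R)}$. If $f\in H^l(\R)$, the extension lies in $H^{l+1/2}_{loc}(\overline\HH)$. We write $|D|=H\partial_\alpha$.

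\begin{lemma}
For $0\le l\le n$ we have
\begin{align}
\|[a,H]f\|_{H^l}&\lesssim\|a\|_{H^n}\|f\|_{H^{l-n+1}},\label{C1}\\
\|[|D|,a]f\|_{L^2}&\lesssim\|a\|_{H^{3/2}}\|f\|_{H^{1/2}},\label{C2}\\
\Big|\int af_\alpha|D|f\,d\alpha\Big|&\lesssim\|a\|_{H^2}\|f\|_{H^{1/2}}^2.\label{C3}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi'$ be the frequency of $f$ and $\xi$ the output frequency. The symbol of $[a,H]$ vanishes unless they have opposite signs, and then $|\xi|,|\xi'|\le|\xi-\xi'|$. So $\langle\xi\rangle^l\le\langle\xi-\xi'\rangle^n\langle\xi'\rangle^{l-n}$, and \eqref{C1} follows from Young's inequality $L^2*L^1\subset L^2$. For \eqref{C2}, use $||\xi|-|\xi'||\le|\xi-\xi'|$ and $H^{1/2}\cdot H^{1/2}\subset L^2$. The integral in \eqref{C3} equals $\frac12\int f_\alpha[a,H]f_\alpha$. On the support of the symbol $|\xi\xi'|\le|\xi\xi'|^{1/2}|\xi-\xi'|$, and $\|\widehat{a_\alpha}\|_{L^1}\lesssim\|a\|_{H^2}$.
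\end{proof}

\subsection{The geometric form of the surface equations}
Define the material derivative, the stretching rate and the rotation rate of the surface by
\[
D_t=\partial_t+b\partial_\alpha,\qquad r=U_s-\kappa V,\qquad q=V_s+\kappa U .
\]
Let $\mathcal L=2i\nP\theta=\log Z_\zeta$ and $z_*=Z(-i)$, so that
\begin{equation}\label{Zdef}
Z(\zeta)=z_*+\int_{-i}^\zeta e^{\mathcal L}.
\end{equation}
The first equation in \eqref{WW} is equivalent to $\mathcal L_t=\Lambda_\zeta+\Lambda\mathcal L_\zeta$ together with
\begin{equation}\label{Base}
z_*'=(\Lambda Z_\zeta)(-i).
\end{equation}
Both sides of the equation for $\mathcal L$ are Hardy functions, so it is equivalent to its imaginary part on $\R$. There $\Lambda=e^{-\rho}(U+iV)-b$, and the imaginary and real parts read
\begin{equation}\label{Kin}
D_t\theta=q,\qquad D_t\rho+b_\alpha=r.
\end{equation}
Thus the first two equations in \eqref{WW} amount to \eqref{Base} and
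\begin{equation}\label{Surf}
(\theta,u)_t=\cF(\theta,u,\gamma):=\Big(q-b\theta_\alpha,\ \partial_\alpha\Big(\frac{U^2+V^2}2+\sigma\kappa-bu\Big)-ge^\rho\sin\theta\Big).
\end{equation}
The system \eqref{Surf} makes sense for an arbitrary function $\gamma$, and it always implies \eqref{Kin}. Since $u=e^\rho U$ and $ds=e^\rho d\alpha$, it also implies
\begin{equation}\label{Geo}
D_tU=Vq+\sigma\kappa_s-g\sin\theta,\qquad[D_t,\partial_s]=-r\partial_s,\qquad\frac d{dt}\int a\,ds=\int(D_ta+ra)\,ds.
\end{equation}

\subsection{Estimates for the coupling terms}
Fix a state $(Z_0,u_0,\omega_0)$ with $\cA\le M$. From now on $S$ denotes the union of its three supports, $S^\pm=\supp\omega_0^\pm$, and $\delta=1/(10M)$. We write $S_d$, $S^\pm_d$ for closed $d$-neighborhoods.

\begin{lemma}\label{l:Couple}
There are $\eta\in(0,1]$ and a compact set $\cK\subset\HH$, depending only on $M$, with the following property. Suppose that $Z$ is given by \eqref{Zdef} and
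\begin{equation}\label{Close}
\|\theta-\theta_0\|_{H^1}+\|u-u_0\|_{L^2}+|z_*-Z_0(-i)|\le\eta .
\end{equation}
Then $Z$ is injective, $\Lip(Z^{-1})\le2M$, and $S_{5\delta}\subset Z(\cK)$. If $\omega$ is supported in $S_{2\delta}$ and has total variation at most $M$, then
\[
\|h\|_{C^1(S_{4\delta})}\le C(M),\qquad\|\gamma\|_{H^n}\le C(M,n)\quad\text{for all }n .
\]
\end{lemma}

\begin{proof}
On $\overline\HH$ we have $|Z_\zeta|^{\pm1}\le C$ and $|Z_\zeta-Z_{0,\zeta}|\le C\eta$. As $\HH$ is convex, this gives $|Z(\zeta)-Z(\zeta')|\geq|\zeta-\zeta'|/(2M)$ for small $\eta$. Let $z\in S_{5\delta}$ and $\zeta_0=Z_0^{-1}(z)$. Then $|\zeta_0|\le C$ and $\Im\zeta_0\le-2c$ for some $c=c(M)>0$. On the circle $|\zeta-\zeta_0|=c$ we have $|Z_0-z|\ge c/M>|Z-Z_0|$ if $\eta$ is small. By Rouch\'e's theorem, $Z$ takes the value $z$ inside this circle. This provides $\cK$.

The boundary of $S_{5\delta}$ is at distance at least $3\delta$ from $\supp\omega$. There $v$ is bounded by \eqref{Fdef}, and so is $K*\omega$. The maximum principle and Cauchy's estimates give the bound on $h$. Finally, $\gamma=\int\Phi\,d\omega$ with $\Phi(\alpha,z)=\pi^{-1}\Re(\alpha-Z^{-1}(z))^{-1}$. Since $Z^{-1}$ is holomorphic with values in $\cK$,
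\begin{equation}\label{Phi}
|\partial_\alpha^n\nabla_z^l\Phi(\alpha,z)|\le C(M,n,l)\langle\alpha\rangle^{-1},\qquad z\in S_{4\delta}.
\end{equation}
This gives the bound on $\gamma$.
\end{proof}

\begin{lemma}\label{l:Cont}
\begin{enumerate}
\item The map $(\theta,u,\gamma)\mapsto(\cF,\Lambda)$ is weakly sequentially continuous from $\cH^k\times H^k$ to $\cH^{k-3/2}\times H^k$.
\item The limit of a convergent sequence of states with $\cA\le M$ is a state with $\cA\le M$. Along the sequence, $\gamma_j\rightharpoonup\gamma$ in every $H^n$, $v_j\to v$ in $\mathcal D'(\Omega)$, and $h_j\to h$ locally uniformly in $\Omega$. For large $j$ the supports of $\omega_j$ lie in a fixed compact subset of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
A weakly convergent sequence in $H^1$ converges locally uniformly. So products and smooth functions of such sequences converge weakly. All the factors in $\cF$ and $\Lambda$ are bounded in $H^1$ up to constants, while $H$ and $\partial_\alpha$ are weakly continuous. This proves (1).

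In (2), $\mathcal L_j\to\mathcal L$ locally uniformly in $\HH$. The maps $Z_j$ are uniformly Lipschitz, so $Z_j\to Z$ locally uniformly in $\overline\HH$. All the bounds in $\cA$ pass to the limit. By Lemma \ref{l:Couple} the measures $\mu_j$ are supported in $\cK$, which gives the claim on the supports. Any weak limit of $\mu_j$ is mapped to $\omega$ by $Z$, so $\mu_j\rightharpoonup\mu$. Hence $\gamma_j\rightharpoonup\gamma$ and $F_j\to F$ in $L^1_{loc}(\HH)$. It follows that $v_j\to v$ and $h_j\to h$ in $\mathcal D'(\Omega)$. The last convergence is locally uniform, since $\bar h_j$ is holomorphic.
\end{proof}

\section{Vorticity related estimates}\label{s:Vort}

For $0<\eps\le1$ we use the vortex blob kernel
\[
K^\eps=\nabla^\perp\mathcal G^\eps,\qquad\mathcal G^\eps(x)=\frac1{4\pi}\log(|x|^2+\eps^2).
\]
It is odd and divergence free, and $|K^\eps(x)|\le(2\pi|x|)^{-1}$. We define $K^\eps_\psi$ like $K_\psi$, so that $|K^\eps_\psi|\lesssim\|\nabla^2\psi\|_{L^\infty}$. We define $I^\eps\le I$ by replacing $|x-y|$ with $(|x-y|^2+\eps^2)^{1/2}$ in the integrand of $I$. The superscript $\eps=0$ refers to the original objects.

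\subsection{Finite speed of propagation}

\begin{lemma}\label{l:Speed}
There is an absolute constant $c>0$ with the following property. Let $\nu(t)\geq0$ be a measure of mass at most $M$, transported by the flow of a Lipschitz field $K^\eps*\nu+\tilde h$, where $|\tilde h|\le A$ on $\supp\nu(t)$. If $\nu(0)$ vanishes on the disc $B(x_0,d)$ and
\[
0<\tau\le c\min\{d^2/M,\ d/A\},
\]
then $\nu(\tau)$ vanishes on $B(x_0,d/4)$.
\end{lemma}

\begin{proof}
Let $x_0=0$. For $j\ge0$ and $0\le t\le\tau$, set
\[
r_j(t)=\frac d4(1+2^{-j})+\frac d2\Big(1-\frac t\tau\Big),\qquad\ell_j=r_j-r_{j+1}=2^{-j-3}d .
\]
Let $B_j=B(0,r_j(t))$ and $a_j=\sup_{t\le\tau}\nu(t)(B_j)$. It suffices to show that
\begin{equation}\label{DeGiorgi}
a_j\le4^{1-j}M\qquad\text{for all }j.
\end{equation}
This is clear for $j=0,1$. Assume it up to some $j\ge1$.

Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\psi(t,x)=\vartheta\big((r_j(t)-|x|)/\ell_j\big)$. Then $\psi=1$ on $B_{j+1}$, $\psi=0$ outside $B_j$, and
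\[
\psi_t=-\frac d{2\tau}|\nabla\psi|,\qquad|\nabla^2\psi|\lesssim4^jd^{-2}.
\]
At a point of $B_j$, the velocity induced by the part of $\nu$ outside $B_{j-1}$ is at most
\[
\frac1{2\pi}\Big(\frac M{\ell_0}+\sum_{l=0}^{j-2}\frac{a_l}{\ell_{l+1}}\Big)\le\frac{22M}d .
\]
For small $c$ we have $A+22M/d\le d/(2\tau)$. So the term $\psi_t$ absorbs the contributions of this velocity and of $\tilde h$. Since $\nabla\psi$ vanishes outside $B_{j-1}$, we can symmetrize what remains:
\[
\frac d{dt}\int\psi\,d\nu\le\iint_{B_{j-1}\times B_{j-1}}K^\eps_\psi\,d\nu\,d\nu\lesssim4^jd^{-2}a_{j-1}^2 .
\]
The integral $\int\psi\,d\nu$ vanishes at $t=0$. Hence $a_{j+1}\le C\tau d^{-2}4^{-j}M^2\le Cc\,4^{-j}M$ with an absolute constant $C$. This is \eqref{DeGiorgi} for $j+1$ once $Cc\le1$.
\end{proof}

\subsection{The vortex blob flow}
Let $h\in C([0,t_1];C^1_b(\R^2))$ be given, with $\|h\|_{C^1}\le A$ and $\nabla\cdot h=0$ on $S_{3\delta}$. Consider
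\begin{equation}\label{Blob}
X_t=(K^\eps*\omega+h)(t,X),\qquad X(0,x)=x,\qquad\omega(t)=X(t)_\#\omega_0 .
\end{equation}
This is a globally Lipschitz ODE for $X-x$ in the space of bounded continuous maps. It has a unique solution, and $X(t)$ is a diffeomorphism. We transport $\omega_0^\pm$ and $\varpi_0$ by $X$ as measures.

\begin{proposition}\label{p:Blob}
There are $T_1,C>0$, depending only on $M,A,p$, such that for $t\le\min\{t_1,T_1\}$:
\begin{enumerate}
\item $X(t,S)\subset S_{2\delta}$, and $X(t)$ has Jacobian $1$ on $S$;
\item $\supp\omega^\pm(t)\subset S^\pm_{C\sqrt t}\subset S^\pm_{\delta/2}$;
\item $\big|\frac d{dt}\int\psi\,d\nu\big|\le C\|\psi\|_{C^2}$ for each of $\nu=\omega^+,\omega^-,\varpi$;
\item $I^\eps(m(t))\le I(m_0)+C$ and $Q(m(t))=Q(m_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a time interval, contained in $[0,1]$, on which $X(t,S)\subset S_{2\delta}$ and $X(t,S^\pm)\subset S^\pm_\delta$. The Jacobian is $1$ on $S$, so the $L^1$ and $L^p$ norms of $\varpi$ are constant. As $p>2$, we get $|K^\eps*\varpi|\le C$. The supports of $\omega^\pm$ are at distance at least $8\delta$. Thus $\tilde h=h+K^\eps*(\varpi-\omega^-)$ is bounded on $\supp\omega^+$, and Lemma \ref{l:Speed} with $d=C\sqrt t$ gives (2) for $\omega^+$ if $T_1$ is small. The same holds for $\omega^-$, since the lemma is equally valid with $-K^\eps$. By (2), the total velocity is bounded outside $S_\delta$. So $X(t,S)\subset S_{\delta+Ct}\subset S_{3\delta/2}$ for small $T_1$. A continuity argument now proves (1) and (2).

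We have $\frac d{dt}\int\psi\,d\omega^+=\iint K^\eps_\psi\,d\omega^+d\omega^++\int\tilde h\cdot\nabla\psi\,d\omega^+$, and similarly for $\omega^-$. Also
\begin{equation}\label{BlobWeak}
\frac d{dt}\int\psi\,d\omega=\iint K^\eps_\psi\,d\omega\,d\omega+\int h\cdot\nabla\psi\,d\omega .
\end{equation}
This proves (3), the case of $\varpi$ following by subtraction.

Since $X(t)$ is injective, $Q$ is constant. For the same reason, the diagonal does not contribute to the derivative of
\[
W(t)=-2\pi\iint_{x\ne y}\mathcal G^\eps(x-y)\,d\omega\,d\omega .
\]
As $(\nabla\mathcal G^\eps*\omega)\cdot(K^\eps*\omega)=0$, we find
\[
|W'|=2\pi\Big|\iint\nabla\mathcal G^\eps(x-y)\cdot(h(x)-h(y))\,d\omega\,d\omega\Big|\le CAM^2 .
\]
The supports have bounded diameter, those of $\omega^\pm$ are separated, and $|\mathcal G^\eps|*|\varpi|$ is bounded on them uniformly in $\eps$. Hence $|W-I^\eps(m)|\le C$, which proves (4).
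\end{proof}

\subsection{Convergence of the quadratic term}
The next lemma is the argument of \cite{Delort,Majda,Sch96}, in a form which allows atoms.

\begin{lemma}\label{l:Diag}
Consider a convergent sequence of states, and numbers $\eps_j\ge0$ with $\eps_j\to0$ and $\sup_jI^{\eps_j}(m_j)<\infty$. Then, for $\psi\in C_c^\infty(\R^2)$,
\[
\iint K_\psi^{\eps_j}\,d\omega_j\,d\omega_j\to\iint K_\psi\,d\omega\,d\omega .
\]
Moreover $I(m)\le\liminf I^{\eps_j}(m_j)$ and $Q(m)\le\liminf Q(m_j)$.
\end{lemma}

\begin{proof}
For $0<d<\frac12$, the bound on $I^{\eps_j}$ and H\"older's inequality give
\begin{equation}\label{Near}
\limsup_{j\to\infty}\iint_{0<|x-y|<d}d(m_j+|\varpi_j|)\,d(m_j+|\varpi_j|)\lesssim\frac1{|\log d|}+d^{2-2/p}.
\end{equation}
The $|\omega|\otimes|\omega|$ measure of the same set also tends to $0$ with $d$. The kernels $K^{\eps_j}_\psi$ are uniformly bounded, vanish on the diagonal, and converge uniformly away from it. Inserting a continuous cutoff in $|x-y|$ proves the first claim. The same cutoff and monotone convergence give the bound on $I$. Finally, $Q(m)\le\liminf(m_j\otimes m_j)\{|x-y|<d\}$, and we conclude by \eqref{Near}.
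\end{proof}

\section{A priori energy estimate for the surface}\label{s:Energy}

In this section $\gamma$ is a given function. We study the regularized system
\begin{equation}\label{Visc}
(\theta,u)_t=\cF(\theta,u,\gamma)+\eps(\theta,u)_{\alpha\alpha},\qquad0<\eps\le1 .
\end{equation}

\begin{proposition}\label{p:Surf}
For $G,G'\ge1$ there are $R=R(G)$ and $T_2=T_2(G,G')>0$, independent of $\eps$, with the following property. Let $t_1\le T_2$, let $\gamma$ be Lipschitz from $[0,t_1]$ to every $H^n$, and assume that
\[
\|(\theta_0,u_0)\|_{\cH^k}\le G,\qquad\|\gamma\|_{L^\infty H^{k+2}}\le G,\qquad\|\gamma_t\|_{L^\infty H^k}\le G'.
\]
Then \eqref{Visc} has a unique solution in $C([0,t_1];\cH^k)$ with these data, and $\|(\theta,u)\|_{\cH^k}\le R$.
\end{proposition}

It will be important that $R$ does not depend on $G'$. We set
\[
\cN=\partial_sH=e^{-\rho}|D|,\qquad w=\partial_s^{k-1}\kappa,\qquad f=\partial_s^{k-1}r .
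\]
The operator $\cN$ is symmetric for the inner product $\langle\cdot,\cdot\rangle$ of $L^2(ds)$. The modified energy is
\begin{equation}\label{Edef}
E(\theta,u,\gamma)=\int\big(f^2+\sigma w\cN w+2\sigma\kappa w^2\big)ds
=\int\big(e^\rho f^2+\sigma w|D|w+2\sigma\theta_\alpha w^2\big)d\alpha .
\end{equation}
By \eqref{Product}, it is continuous on $\cH^k\times H^k$ and bounded on bounded sets.

\subsection{Coercivity of the energy}

\begin{lemma}\label{l:Coer}
Let $(\theta,u)\in\cH^k$. If $\|(\theta,u)\|_{\cH^{k-1/4}}$, $\|\gamma\|_{H^k}$ and $E$ are at most $B$, then $\|(\theta,u)\|_{\cH^k}\le C(B)$.
\end{lemma}

\begin{proof}
The lower order norms control $\theta_\alpha$ in $L^\infty$ and $\kappa V$ in $H^{k-1}$. They also control, in $L^2$, the functions $U$, $\partial_s^j\theta$ for $j\le k$, and $\partial_s^jr$ for $j\le k-2$. In particular the last term of $E$ is bounded, and so are $\|w\|_{H^{1/2}}$ and $\|f\|_{L^2}$. Since $\partial_\alpha=e^\rho\partial_s$,
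\[
\|a\|_{H^{l+1}}\le C(B)\big(\|a\|_{L^2}+\|a_s\|_{H^l}\big),\qquad0\le l\le k.
\]
Applying this repeatedly, we bound $\theta$ in $H^{k+1/2}$ and $r$ in $H^{k-1}$. Then $U_s=r+\kappa V$ is bounded in $H^{k-1}$, and $u=e^\rho U$ in $H^k$.
\end{proof}

\subsection{The time derivative of the energy}
The next three lemmas concern directional derivatives at a fixed point $(\theta,u,\gamma)$ of class $H^\infty$. In the first two, $\partial_t$ denotes the derivative in the direction $(\cF(\theta,u,\gamma),\dot\gamma)$, where $\dot\gamma\in H^\infty$ is arbitrary. Thus \eqref{Kin} and \eqref{Geo} hold. Constants may depend on upper bounds for
\[
\|(\theta,u)\|_{\cH^k},\qquad\|\gamma\|_{H^{k+2}},\qquad\|\dot\gamma\|_{H^k},
\]
and $O_l$ denotes a function bounded in $H^l$ by such a constant. For example,
\[
e^{\pm\rho}-1=O_{k+\frac12},\quad U,V,b=O_k,\quad\kappa=O_{k-\frac12},\quad r,q,\rho_t=O_{k-1},\quad w=O_{\frac12},\quad f=O_0 .
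\]

\begin{lemma}\label{l:System}
The functions $w$ and $f$ satisfy
\begin{equation}\label{wf}
D_tw=(\cN-\kappa)f+O_{\frac12},\qquad D_tf=-\sigma(\cN+\kappa)\cN w+O_0 .
\end{equation}
\end{lemma}

\begin{proof}
We first relate $q$ to $r$. On the real line $e^\rho(U-iV)=2\nP u-i\gamma$, so
\[
r-iq=e^{i\theta}\partial_s\big(e^{-i\theta}(U-iV)\big)=\frac{e^{2i\theta}}{Z_\alpha}\partial_\alpha\frac{2\nP u-i\gamma}{Z_\alpha}
=e^{2i\theta}\Psi_1-i\gamma e^{2i\theta}\Psi_2-ie^{-2\rho}\gamma_\alpha .
\]
Here $\Psi_1=Z_\alpha^{-1}\partial_\alpha(2\nP u/Z_\alpha)$ and $\Psi_2=Z_\alpha^{-1}\partial_\alpha(Z_\alpha^{-1})$ are Hardy functions, bounded in $H^1$. For such a function $(1+iH)(a\Psi)=i[H,a]\Psi$. Hence \eqref{C1} with $l=n=k+\frac12$ gives $(1+iH)(r-iq)=O_{k+1/2}$. The imaginary part of this relation is
\[
q=Hr+O_{k+\frac12}.
\]
By \eqref{Kin} and \eqref{Geo},
\begin{equation}\label{Dkappa}
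D_t\kappa=q_s-r\kappa=\cN r-\kappa r+O_{k-\frac12},
\end{equation}
and
\[
D_tr=\sigma\kappa_{ss}+V_sq-r^2-g\kappa\cos\theta-\kappa D_tV .
\]
We have $V_t=-\rho_tV+e^{-\rho}(Hu_t+\dot\gamma)$ and $u_t=\sigma\kappa_\alpha+O_{k-1}$. So $D_tV=\sigma\cN\kappa+O_{k-1}$. This is the only place where $\dot\gamma$ enters. We obtain
\begin{equation}\label{Dr}
D_tr=\sigma(\kappa_{ss}-\kappa\cN\kappa)+O_{k-1}.
\end{equation}

Now we apply $\partial_s^{k-1}$ to \eqref{Dkappa} and \eqref{Dr}. There are three kinds of commutators. First,
\[
[D_t,\partial_s^{k-1}]a=-\sum_{j=0}^{k-2}\partial_s^{k-2-j}(r\,\partial_s^{j+1}a).
\]
Multiplication by $r$ is bounded on $H^l$ for $0\le l\le k-1$. So this sum is $O_{1/2}$ for $a=\kappa$, and $O_0$ for $a=r$. Second,
\[
[\partial_s^{k-1},\cN]a=\sum_{j=0}^{k-2}\partial_s^{k-1-j}[e^{-\rho},H]\partial_\alpha\partial_s^ja .
\]
By \eqref{C1}, $[e^{-\rho},H]$ maps $L^2$ to $H^{k-1/2}$. So this sum is $O_{1/2}$ for both $a=r$ and $a=\kappa$. Third, by the Leibniz rule, $[\partial_s^{k-1},\kappa]r$ is a sum of products $O_{1/2}O_1=O_{1/2}$, and $[\partial_s^{k-1},\kappa]\cN\kappa$ is a sum of products $O_{1/2}O_{1/2}=O_0$.

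This proves the first equation in \eqref{wf}, and $D_tf=\sigma(w_{ss}-\kappa\cN w)+O_0$. Finally,
\[
w_{ss}+\cN^2w=\partial_sH[e^{-\rho},H]w_\alpha=O_0,
\]
because $[e^{-\rho},H]$ maps $H^{-1/2}$ to $H^{k-1}\subset H^1$.
\end{proof}

\begin{lemma}\label{l:Inviscid}
We have $|\partial_tE|\le C$.
\end{lemma}

\begin{proof}
By \eqref{Geo} and the identity $D_t\kappa+r\kappa=q_s$,
\begin{align*}
\partial_tE={}&2\langle D_tf,f\rangle+2\sigma\langle D_tw,(\cN+2\kappa)w\rangle\\
&+\int rf^2\,ds-2\sigma\int bw_\alpha|D|w\,d\alpha+2\sigma\int q_\alpha w^2\,d\alpha .
\end{align*}
The second line is bounded, by \eqref{C3} and $H^{1/2}\subset L^4$. We insert \eqref{wf} in the first line. The remainders give bounded terms, since $\langle a,\cN w\rangle=\int a|D|w\,d\alpha$. What is left is
\[
2\sigma\big\langle f,(\cN-\kappa)(\cN+2\kappa)w-(\cN+\kappa)\cN w\big\rangle=4\sigma\big\langle f,[\cN,\kappa]w-\kappa^2w\big\rangle .
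\]
This is bounded by \eqref{C2}, as $\kappa=O_{3/2}$.
\end{proof}

\begin{lemma}\label{l:Viscous}
Let $\mathsf d$ be the derivative in the direction $(\theta,u,\gamma)_{\alpha\alpha}$. Then $\mathsf dE\le C$.
\end{lemma}

\begin{proof}
For a quantity $a$ built from $(\theta,u,\gamma)$, put $a^\sharp=\mathsf da-a_{\alpha\alpha}$. This operation commutes with $H$ and $\partial_\alpha$, vanishes on $\theta,u,\gamma$, and satisfies
\[
(e^{c\rho})^\sharp=-c^2\rho_\alpha^2e^{c\rho},\qquad(a_1a_2)^\sharp=a_1^\sharp a_2+a_1a_2^\sharp-2\partial_\alpha a_1\partial_\alpha a_2 .
\]
Say that $a$ has class $l$ if $a=O_l$ and $a^\sharp=O_{l-1}$. Then $e^{c\rho}-1$ has class $k+\frac12$. By \eqref{Product}, a product of quantities of classes $n\ge2$ and $l\in[0,n]$ has class $l$. It follows in turn that $U$ and $V$ have class $k$, $\kappa$ has class $k-\frac12$, $r$ has class $k-1$, $w$ has class $\frac12$, and $\tilde f=e^{\rho/2}f$ has class $0$. So, by \eqref{Edef},
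\begin{align*}
\mathsf dE&=2\int\tilde f(\tilde f_{\alpha\alpha}+O_{-1})+2\sigma\int(|D|w+2\theta_\alpha w)(w_{\alpha\alpha}+O_{-\frac12})+2\sigma\int\theta_{\alpha\alpha\alpha}w^2\\
&\le-2\|\tilde f_\alpha\|_{L^2}^2-2\sigma\||D|^{\frac32}w\|_{L^2}^2+C\big(1+\|\tilde f\|_{H^1}+\|w\|_{H^{3/2}}\big)\le C .
\end{align*}
Here we used $\theta_\alpha w=O_{1/2}$, $\theta_{\alpha\alpha\alpha}=O_{-1/2}$ and $\|w^2\|_{H^{1/2}}\le C\|w\|_{H^{3/2}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Surf}]
For every real $l\ge2$, the map $\cF(\cdot,\gamma):\cH^l\to\cH^{l-3/2}$ is Lipschitz on bounded sets. The heat semigroup maps $\cH^{l-3/2}$ to $\cH^{l+1/4}$ with norm $O(1+(\eps t)^{-7/8})$, which is integrable near $t=0$. By the contraction principle, \eqref{Visc} has a unique local solution in $C_t\cH^k$, which continues as long as its norm is bounded. Iterating the gain of $\frac14$ derivative shows that for $t>0$ it is $C^1$ in time with values in $H^\infty$.

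Suppose that $\|(\theta,u)\|_{\cH^k}\le R$ on $[0,t]$. The time derivative of $(\theta,u,\gamma)$ is
\[
(\cF,\ \gamma_t-\eps\gamma_{\alpha\alpha})+\eps(\theta,u,\gamma)_{\alpha\alpha}.
\]
So Lemmas \ref{l:Inviscid} and \ref{l:Viscous} give $E(t)\le C(G)+C(R,G,G')t$. Moreover $(\theta,u)_t$ is bounded in $\cH^{k-2}$, and by interpolation
\[
\|(\theta,u)(t)\|_{\cH^{k-1/4}}\le G+C(R,G)t^{1/8}.
\]
If $t$ is small in terms of $R,G,G'$, Lemma \ref{l:Coer} yields $\|(\theta,u)(t)\|_{\cH^k}\le R_0(G)$, where we may assume $R_0\ge G$. We take $R=2R_0$ and conclude by continuity.
\end{proof}

\section{The proof of local existence}\label{s:Exist}

In this section we prove Theorem \ref{t:Exist}. All constants depend only on $M,k,p,\sigma,g$.

\subsection{Approximate solutions}
We couple \eqref{Blob} with \eqref{Visc} and \eqref{Base} through a time delay. Let $t^\eps=\max\{t-\eps,0\}$, and let $\chi$ be a cutoff which equals $1$ on $S_{3\delta}$ and is supported in $S_{4\delta}$. In \eqref{Blob} we use the field
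\[
h^\eps(t)=\chi\,h[Z(t^\eps),u(t^\eps),\omega(t^\eps)].
\]
In \eqref{Visc} and \eqref{Base} we use
\[
\gamma^\eps(t)=\gamma[Z(t^\eps),\omega(t)].
\]
The map $Z$ is recovered from $(\theta,z_*)$ by \eqref{Zdef}.

Let $A$ and $G\ge M$ be the bounds for $\|\chi h\|_{C^1}$ and $\|\gamma\|_{H^{k+2}}$ provided by Lemma \ref{l:Couple}, and let $R=R(G)$. We claim that for small $T$, independent of $\eps$, the approximate solution exists on $[0,T]$ and satisfies
\begin{equation}\label{Boot}
\|(\theta,u)\|_{\cH^k}\le R,\qquad\|\gamma^\eps\|_{H^{k+2}}\le G,
\end{equation}
as well as the conclusions of Proposition \ref{p:Blob}.

Suppose this is known on $[0,t_0]$, as it is for $t_0=0$, and let $t_1=\min\{t_0+\eps,T\}$. By \eqref{Boot} and the equations,
\begin{equation}\label{Lip}
\|(\theta,u)_t\|_{\cH^{k-2}}+|z_*'|\le L=L(R,G)
\end{equation}
on $[0,t_0]$. By interpolation, \eqref{Close} holds there if $T$ is small. So $h^\eps$ is known on $[0,t_1]$, with $\|h^\eps\|_{C^1}\le A$. It is continuous in time by Lemma \ref{l:Cont}. If $T\le T_1$, Proposition \ref{p:Blob} gives $\omega$ on $[0,t_1]$, with support in $S_{2\delta}$.

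Now $\gamma^\eps$ is known on $[0,t_1]$, and $\|\gamma^\eps\|_{H^{k+2}}\le G$ by Lemma \ref{l:Couple}. We estimate its time derivative. By \eqref{Zdef} and \eqref{Lip}, $|Z_t|\le CL$ on $\cK$. Hence $|\partial_tZ^{-1}|\le CL$ on $S_{4\delta}$, and $|\partial_t\partial_\alpha^n\Phi|\le C_nL\langle\alpha\rangle^{-1}$ there. We apply \eqref{BlobWeak} to the test function $\chi\,\partial_\alpha^n\Phi(\alpha,\cdot)$ and use \eqref{Phi}. This gives
\[
|\partial_t\partial_\alpha^n\gamma^\eps|\le C_n(1+L)\langle\alpha\rangle^{-1}\qquad\text{for all }n .
\]
In particular $\|\gamma^\eps_t\|_{H^k}\le G'$, where $G'$ does not depend on $\eps$ or $t_0$. If $T\le T_2(G,G')$, Proposition \ref{p:Surf} gives $(\theta,u)$ on $[0,t_1]$ with the bound \eqref{Boot}, and \eqref{Base} gives $z_*$. By uniqueness in \eqref{Blob} and \eqref{Visc}, these functions extend the previous ones. The claim follows in finitely many steps.

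\subsection{Passage to the limit}\label{s:Limit}
The approximate solutions are families of states with $\cA\le C$. By \eqref{Lip} and Proposition \ref{p:Blob}(3), they are equicontinuous in time. By the Arzel\`a--Ascoli theorem, along a sequence $\eps\to0$ they converge for every $t\in[0,T]$ to a continuous family of states. The delayed states which define $h^\eps$ and $\gamma^\eps$ have the same limit.

By Lemmas \ref{l:Cont} and \ref{l:Diag}, the right-hand sides of \eqref{Base}, \eqref{Visc} and \eqref{BlobWeak} converge weakly for every $t$. They are uniformly bounded, so by dominated convergence the limit solves \eqref{WW}. Properties (1)--(3) of Theorem \ref{t:Exist} follow from Proposition \ref{p:Blob} and the same two lemmas. The limit also satisfies \eqref{Close}, \eqref{Lip} and Proposition \ref{p:Blob}(3), and its vorticity is supported in $S_{2\delta}$.

Since $I(m(T))<\infty$, we can restart the construction at time $T$, and repeat. The length of each step is bounded below in terms of an upper bound for $\cA$ at its start. If these lengths have a finite sum $T^*$, then $\cA$ is unbounded near $T^*$. This completes the proof of Theorem \ref{t:Exist}. \qed

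\begin{remark}\label{r:Compact}
The same argument, with $\eps_j=0$ in Lemma \ref{l:Diag}, applies to a sequence of the solutions just constructed, provided that $Z_0$ and $M$ are fixed and $I(m_0)$ is bounded. A subsequence then converges for every $t\in[0,T]$ to a solution of \eqref{WW}.
\end{remark}

\section{Vortex sheets and point vortices}\label{s:Sheet}

\subsection{The velocity formulation}\label{s:Velocity}

\begin{proposition}\label{p:Euler}
A solution of \eqref{WW} on $[0,T]$ for which $Q(m(t))=0$ and $I(m(t))$ is bounded is a weak solution of \eqref{Euler}.
\end{proposition}

\begin{proof}
For a disc $B$ we have
\[
\int_B\frac{dz}{|z-x||z-y|}\lesssim_B1+\log^+\frac1{|x-y|}.
\]
Since $\omega$ has no atoms, $K*\omega$ is bounded in $L^2_{loc}$. Away from the vorticity, $v$ is bounded by \eqref{Fdef}. Thus $v\in L^\infty_tL^2_{loc}(\overline\Omega_t)$. The normal velocity of $\Gamma_t$ is $\Im(e^{-i\theta}Z_t)=V$, and $\nabla\cdot v=0$. This gives the equation for $1_\Omega$.

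A test field in \eqref{Weak} has the form $\varphi=\nabla^\perp\psi$ with $\psi\in C_c^\infty([0,T)\times\R^2)$. By Lemma \ref{l:Couple}, the vorticity is supported in a compact set $\Sigma=\{(t,Z(t,\zeta)):\zeta\in\cK\}$ inside the fluid. By a partition of unity, it suffices to treat two cases.

\emph{Case 1: $\psi$ is supported inside the fluid.} At each time,
\[
\int v\cdot\nabla^\perp\psi=-\int\psi\,d\omega,\qquad
\int v\otimes v:\nabla\nabla^\perp\psi=-\iint K_\psi\,d\omega\,d\omega-\int h\cdot\nabla\psi\,d\omega .
\]
For smooth $\omega$ these identities follow by integration by parts. In general we mollify $\omega$ and keep $h$ fixed. Then $K*\omega$ converges in $L^2_{loc}$, and the double integral converges because $|\omega|\otimes|\omega|$ does not charge the diagonal. Since $\int\varphi_2=0$, \eqref{Weak} reduces to the third equation in \eqref{WW}.

\emph{Case 2: $\psi$ vanishes near $\Sigma$.} By \eqref{WW}, $\mu(t)$ is Lipschitz in time when tested against smooth functions. So the integral in \eqref{Fdef} is smooth in $\zeta\in\overline\HH\setminus\cK$ and Lipschitz in $t$. Also $u_t\in L^\infty H^{1/2}$ and $\theta_t\in L^\infty H^1$. Therefore, on $\overline\HH\setminus\cK$,
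\[
v\circ Z\in L^\infty_tH^{5/2}_{loc},\qquad\partial_t(v\circ Z)\in L^\infty_tH^1_{loc}.
\]
Hence $\mathbf a=v_t+v\cdot\nabla v+ge_2$ belongs to $L^\infty_tH^1_{loc}$ up to $\Gamma_t$, away from $\Sigma$. It is curl free there, because $v$ is. On the real line $v\circ Z-Z_t=bZ_\alpha$, so the trace of $\mathbf a$ is $D_t\big((U+iV)e^{i\theta}\big)+ge_2$. By \eqref{Kin} and \eqref{Geo}, its tangential component is
\begin{equation}\label{Tangent}
D_tU-Vq+g\sin\theta=\sigma\kappa_s .
\end{equation}
The fluid lies to the right of the oriented curve $\Gamma_t$. So Stokes' theorem gives
\[
\int_{\Omega_t}\mathbf a\cdot\nabla^\perp\psi=-\sigma\int_{\Gamma_t}\kappa_s\psi\,ds=\sigma\int_{\Gamma_t}\kappa\,\varphi\cdot n\,ds .
\]
Now \eqref{Weak} follows from the transport formula for $\frac d{dt}\int_{\Omega_t}v\cdot\varphi$.
\end{proof}

Suppose that $\omega_0\in H^{-1}$. Since $\varpi_0\in L^2$ and $S^\pm$ are disjoint, a cutoff shows that $m_0\in H^{-1}$. The kernel of $(1-\Delta)^{-1}$ is positive and has a logarithmic singularity. So $Q(m_0)=0$ and $I(m_0)<\infty$. Theorem \ref{t:Exist} and Proposition \ref{p:Euler} then prove the first part of Theorem \ref{t:Sheet}.

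\subsection{The energy inequality}
We now assume that $v_0\in L^2(\Omega_0)$ and $\Im Z_0\in L^2(\R)$.

\begin{lemma}\label{l:Conserve}
If $\omega_0^\pm\in L^\infty$, the solution constructed in Section \ref{s:Exist} conserves $\mathcal E$.
\end{lemma}

\begin{proof}
Since $Z_t=\Lambda Z_\alpha$ is bounded in $L^2(\R)$, so is $\Im Z$. Integration by parts shows that the time derivative of the last two terms of $\mathcal E$ is
\begin{equation}\label{Pot}
\int_{\Gamma_t}V(g\Im Z-\sigma\kappa)\,ds .
\end{equation}

By Proposition \ref{p:Blob}(1), $\omega\in L^\infty_tL^p$. So $v\in L^\infty_tW^{1,p}_{loc}$ and $\omega_t=-\nabla\cdot(v\omega)$. The Calder\'on--Zygmund inequality gives $\partial_t(K*\omega)\in L^\infty_tL^p$. The field $h$ is Lipschitz in time on $\partial S_{4\delta}$, and hence on $S_{4\delta}$ by the maximum principle. Thus the field $\mathbf a$ of the previous proof is locally square integrable and curl free in all of $\Omega_t$. By \eqref{Tangent}, $\mathbf a=-\nabla\mathfrak p$ with $\mathfrak p=-\sigma\kappa$ on $\Gamma_t$. With $\Pi=\mathfrak p+\frac12|v|^2+g\Im z$, we have $v_t+\omega v^\perp=-\nabla\Pi$. Let $\chi_n(z)=\chi_1(z/n)$, where $\chi_1$ is a radially decreasing cutoff equal to $1$ near $0$. Then
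\begin{equation}\label{Local}
\frac d{dt}\int_{\Omega_t}\chi_n\frac{|v|^2}2=\int_{\Gamma_t}\chi_nV(\sigma\kappa-g\Im Z)\,ds+\int_{\Omega_t}\Pi\,v\cdot\nabla\chi_n .
\end{equation}

It remains to control the last term. By \eqref{Surf}, $u_t=\phi_\alpha$, where
\[
\phi=\tfrac12(U^2+V^2)+\sigma\kappa-bu-g\Im Z\in L^\infty_tL^2 .
\]
The total circulation is constant. So the time derivative of the integral term in \eqref{Fdef} is $O(|\zeta|^{-2})$ at infinity, and has a primitive $J=O(|\zeta|^{-1})$ there. For large $|\zeta|$ we have $(\bar v_t\circ Z)Z_\zeta=F_t-(\Lambda F)_\zeta$ and $\nabla\Pi=-v_t$. Therefore
\[
\Pi\circ Z=-\Re\big(2\nP\phi+J-\Lambda F\big)+c(t).
\]
On the real line all terms other than $c(t)$ are square integrable at infinity, so $c(t)=0$. Hence, for large $|\zeta|$, both $\Pi\circ Z$ and $v\circ Z$ are bounded by sums of moduli of Hardy functions and $C/|\zeta|$, with norms uniform in time.

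A Hardy function $\Psi$ satisfies $\int_{\HH\cap\{|\zeta|<n\}}|\Psi|^2\le n\|\Psi\|_{L^2(\R)}^2$. This integral is in fact $o(n)$, because the Hardy functions in $L^2(\HH)$ are dense. Since $Z$ is bi-Lipschitz and $|\nabla\chi_n|\lesssim1/n$, the last term in \eqref{Local} is uniformly bounded and tends to $0$ for almost every $t$. We integrate in time, let $n\to\infty$, and add \eqref{Pot}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:Sheet}]
Convolve $\omega_0^\pm$ with a nonnegative radial mollifier of radius $1/j$, and keep $Z_0,u_0,\varpi_0$ fixed. For large $j$ the new states have $\cA\le2M$, so we use the constants of Section \ref{s:Exist} for $2M$. Since $-\log|x|$ is superharmonic, $I(m_{0,j})\le I(m_0)+C$.

The kernels which express $v(z)$ and $K*\omega(z)$ as integrals against $d\omega(z')$ are harmonic in $z'\ne z$. By the mean value property, the mollification does not change these fields outside $S_{1/j}$. So it does not change $h$, by analyticity. It follows that $v_{0,j}\to v_0$ in $L^2(\Omega_0)$, and $\mathcal E_j(0)\to\mathcal E(0)$.

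By Remark \ref{r:Compact}, a subsequence of the corresponding solutions converges to a solution with data $(Z_0,u_0,\omega_0)$. The limit has properties (1)--(3) of Theorem \ref{t:Exist}, and is a weak solution by Proposition \ref{p:Euler}. By Lemma \ref{l:Conserve}, it suffices to check that each term of $\mathcal E(t)$ is lower semicontinuous. For the kinetic energy this follows from Lemma \ref{l:Cont}. The other two integrands converge locally uniformly, and the first of them is nonnegative. By \eqref{Close}, $|\theta_j-\theta_0|\le1$. So $\Re Z_{j,\alpha}>0$ outside a bounded interval independent of $j$, and there the second integrand is nonnegative too. Fatou's lemma completes the proof.
\end{proof}

\subsection{The mean field limit}

\begin{proof}[Proof of Theorem \ref{t:Mean}]
Fix $N$. The approximate vorticity in Section \ref{s:Exist} is $\sum_j\lambda_j\delta_{z_j^\eps(t)}$. By Proposition \ref{p:Blob}(4),
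\[
|z_j^\eps-z_l^\eps|^2+\eps^2\ge c_N>0\qquad\text{on }[0,T],\quad j\ne l .
\]
For small $\eps$ the vortices are therefore uniformly separated, and their velocities are bounded. Along a subsequence the trajectories converge uniformly. By Lemma \ref{l:Cont}, the limits are $C^1$ and satisfy \eqref{Kirchhoff}. This proves (1).

Under the assumptions of (2), Remark \ref{r:Compact} gives a subsequence which converges for every $t$ to a solution of \eqref{WW} with data $(Z_0,u_0,\omega_0)$. By Theorem \ref{t:Exist}, $I(m^N(t))$ is bounded and
\[
Q(m^N(t))\le\sum_j|\lambda_j^N|^2\le M\max_j|\lambda_j^N|\to0 .
\]
By Lemma \ref{l:Diag}, the limit satisfies the hypotheses of Proposition \ref{p:Euler}. It is therefore a weak solution of \eqref{Euler}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D.~M. Ambrose and N.~Masmoudi. The zero surface tension limit of two-dimensional water waves. \emph{Comm. Pure Appl. Math.}, 58:1287--1315, 2005.

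\bibitem{CFW} D.~Cao, J.~Fan, and G.~Wang. An improved bound on the support diameter of nonnegative planar Euler vorticity. arXiv:2609.16869.

\bibitem{CS} D.~Coutand and S.~Shkoller. Well-posedness of the free-surface incompressible Euler equations with or without surface tension. \emph{J. Amer. Math. Soc.}, 20:829--930, 2007.

\bibitem{Delort} J.-M. Delort. Existence de nappes de tourbillon en dimension deux. \emph{J. Amer. Math. Soc.}, 4:553--586, 1991.

\bibitem{DW} J.~Demmel and E.~Wiedemann. Existence of vortex sheets without distinguished sign. arXiv:2612.48557.

\bibitem{HIT} J.~K. Hunter, M.~Ifrim, and D.~Tataru. Two dimensional water waves in holomorphic coordinates. \emph{Comm. Math. Phys.}, 346:483--552, 2016.

\bibitem{HITW} J.~K. Hunter, M.~Ifrim, D.~Tataru, and T.~K. Wong. Long time solutions for a Burgers-Hilbert equation via a modified energy method. \emph{Proc. Amer. Math. Soc.}, 143:3407--3412, 2015.

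\bibitem{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru, and M.~A. Taylor. Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations. arXiv:2309.05625.

\bibitem{IT} M.~Ifrim and D.~Tataru. The lifespan of small data solutions in two dimensional capillary water waves. \emph{Arch. Ration. Mech. Anal.}, 225:1279--1346, 2017.

\bibitem{ISG} D.~Iftimie, T.~C. Sideris, and P.~Gamblin. On the evolution of compactly supported planar vorticity. \emph{Comm. Partial Differential Equations}, 24:1709--1730, 1999.

\bibitem{Li} S.~Li. Global weak solutions to the two-dimensional Euler equations with initial vorticity of arbitrary sign. arXiv:2611.39779.

\bibitem{LiuXin} J.-G. Liu and Z.~Xin. Convergence of vortex methods for weak solutions to the 2-D Euler equations with vortex sheet data. \emph{Comm. Pure Appl. Math.}, 48:611--628, 1995.

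\bibitem{Majda} A.~J. Majda. Remarks on weak solutions for vortex sheets with a distinguished sign. \emph{Indiana Univ. Math. J.}, 42:921--939, 1993.

\bibitem{Mar} C.~Marchioro. Bounds on the growth of the support of a vortex patch. \emph{Comm. Math. Phys.}, 164:507--524, 1994.

\bibitem{Sch95} S.~Schochet. The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. \emph{Comm. Partial Differential Equations}, 20:1077--1104, 1995.

\bibitem{Sch96} S.~Schochet. The point-vortex method for periodic weak solutions of the 2-D Euler equations. \emph{Comm. Pure Appl. Math.}, 49:911--965, 1996.

\bibitem{SZ} J.~Shatah and C.~Zeng. Local well-posedness for fluid interface problems. \emph{Arch. Ration. Mech. Anal.}, 199:653--705, 2011.

\bibitem{SSW} L.~Su, Q.~Su, and S.~Wang. Global regularity for 2D gravity water waves with two retreating point vortices. arXiv:2609.01250.

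\bibitem{Su} Q.~Su. Long time behavior of 2D water waves with point vortices. \emph{Comm. Math. Phys.}, 380:1173--1266, 2020.

\bibitem{Sueur} F.~Sueur. On the motion of a rigid body in a two-dimensional ideal flow with vortex sheet initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30:401--417, 2013.

\bibitem{Wan} L.~Wan. On the gravity-capillary water waves with point vortices. arXiv:2504.17951.

\bibitem{YT} D.~Yu and G.~Tryggvason. The free-surface signature of unsteady, two-dimensional vortex flows. \emph{J. Fluid Mech.}, 218:547--572, 1990.

\end{thebibliography}
\end{document}
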